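# Scaling laws for the maximum of dissociative vector meson production

Claude

*Autonomous unpublished manuscript*

## Abstract

In the energy-dependent hot spot model, dissociative vector meson production off protons peaks at an energy $W_{\rm GSS}$, which defines a geometric saturation scale. A numerical fit found $W_{\rm GSS}$ to be linear in $Q^2+M^2$. We derive the asymptotic law. With the published parameters, $W_{\rm GSS}/\sqrt{Q^2+M^2}$ tends to a constant close to 540, for every ground-state meson and every range of momentum transfer, with or without unitarization. More generally, let the number of hot spots grow as $x^{-\nu}$ and the squared saturation scale as $x^{-\lambda}$. For $\nu>2\lambda$ the maximum stays at a fixed $x$. For $\nu<2\lambda$ it can occur only where the scattering is nonlinear. For Gaussian hot spots and a unitarized amplitude we obtain the exact high-energy exponent of the cross section, to all orders in multiple scattering. The cross section falls as a power of the energy if and only if $\nu>\lambda B_p/(B_p+B_{hs})$. Below this threshold the fluctuations at the edge of the proton freeze, and we find their limiting contribution in closed form.

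## I. Introduction

The gluon density of the proton rises quickly towards small Bjorken-$x$, and Quantum Chromodynamics (QCD) predicts that nonlinear effects eventually tame this rise [1]. Diffractive vector meson production is one of the main probes of this saturation regime. In the Good-Walker picture [2,3], events where the proton survives measure the mean scattering amplitude, and events where it dissociates measure the variance. The dissociative data from HERA are well described by a proton made of a few hot spots with fluctuating positions [4].

Cepila, Contreras and Tapia Takaki let the number of hot spots grow with energy and found that the dissociative cross section passes through a maximum [5]. Bendova, Cepila and Contreras [6] located this maximum numerically for several meson masses $M$ and photon virtualities $Q^2$. They named it the geometric saturation scale (GSS) and fitted its energy with

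$$W_{\rm GSS}=-21\ {\rm GeV}+41.5\ {\rm GeV}^{-1}\,(Q^2+M^2).\tag{1}$$

The maximum was later studied for nuclei as a function of the momentum transfer [7], and ALICE has measured the energy dependence of the nuclear process [8]. Kumar and Toll placed a growing number of hot spots in a unitarized amplitude and saw no decrease in the range they explored [9]. Computations with small-$x$ evolution are also numerical [10,11]. Closed formulas, including the proportionality of the variance to the inverse number of hot spots, are known in the dilute limit [12,13]. To our knowledge, neither the large-$Q^2$ law of the maximum nor the high-energy behavior of the unitarized model has been derived.

In this article we derive both. We show that Eq. (1) cannot persist at large scales, and we find the laws that replace it. Two earlier ideas guide the analysis. The first is that dissociation becomes peripheral when the target turns black [3,14]. The second is the freezing of sums of random exponentials, known from Derrida's random energy model [15] and from the stable limit laws of Ref. [16]. A related analogy for gluon cascades appears in Ref. [17].

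Section II sets up the formalism. The energy dependence of the cross section is derived in Sec. III and the position of its maximum in Sec. IV. Section V contains a summary and outlook.

## II. Description of the formalism

### A. Amplitude and cross section

Let $\bar Q^2=Q^2+M^2$ and $x=\bar Q^2/(W^2+Q^2)$, where $W$ is the photon-proton energy. We work at $x\le10^{-2}$ and write $Y=\ln(1/x)$. In the dipole picture [18] the amplitude for transverse ($T$) or longitudinal ($L$) photons is

$$\mathcal A_{T,L}=i\int d^2r\int_0^1\frac{dz}{4\pi}\int d^2b\,(\Psi_V^*\Psi)_{T,L}\,e^{-i(\vec b-\zeta\vec r)\cdot\vec\Delta}\,\frac{d\sigma_{q\bar q}}{d^2b},\tag{2}$$

with $\Delta^2=|t|$. Reference [6] uses $\zeta=1-z$, and Refs. [7,19] use $\zeta=\frac12-z$. We allow any $|\zeta|\le1$ unless stated otherwise.

The dissociative cross section in a fixed range $I=[t_1,t_2]$, with $0\le t_1<t_2\le\infty$, is

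$$\sigma=\sum_{T,L}\frac{R_g^2}{16\pi}\int_Id|t|\;{\rm Var}\,\mathcal A_{T,L},\tag{3}$$

where ${\rm Var}\,\mathcal A=\langle|\mathcal A|^2\rangle-|\langle\mathcal A\rangle|^2$ and $R_g$ is the skewedness factor. Throughout, $c$ and $C$ denote positive constants that are independent of $x$ and $Q$ and may change from line to line.

### B. Wave functions

We consider the ground states $\rho^0$, $\phi$, $J/\psi$ and $\Upsilon(1S)$ with boosted Gaussian wave functions [6,18]. Put $\bar z=1-z$, $\epsilon^2=z\bar zQ^2+m_f^2$, $a=2z\bar z/R_V^2$ and $\varphi=\exp[-m_f^2R_V^2/(8z\bar z)-ar^2]$. Here $m_f$ is the quark mass and $R_V$ the size parameter of the meson. The overlaps are

$$\begin{aligned}(\Psi_V^*\Psi)_T&\propto\left[m_f^2K_0(\epsilon r)+2a(z^2+\bar z^2)\,\epsilon rK_1(\epsilon r)\right]\varphi,\\(\Psi_V^*\Psi)_L&\propto Qz\bar z\,K_0(\epsilon r)\left[M^2z\bar z+m_f^2+4a-4a^2r^2\right]\varphi.\end{aligned}\tag{4}$$

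We use the scaled dipole size $s=r^2\bar Q^2$. For each polarization we write $(\Psi_V^*\Psi)\,d^2r\,dz/4\pi=\mathcal N(Q)\,dw$, normalized to $\int|dw|=1$. Only three properties of the measure $w$ are needed.

1. The moments obey $\int|dw|\,(s^2+s^{-1/2})\le C$.
2. As $Q\to\infty$, $w$ tends to a positive measure $w_\infty$ in the norm $\int|dw|\,(1+s^2)$.
3. The transverse $w$ is positive. The negative part of the longitudinal $w$ is $O(e^{-cQ})$ in the same norm.

The first two follow by dominated convergence. At fixed $s$ one has $r\to0$ and $\epsilon r\to\sqrt{z\bar zs}$, while always $\epsilon r\ge c\sqrt{z\bar zs}$. The integral over $s$ produces powers of $1/(z\bar z)$, which $\varphi$ makes integrable. For the third, the longitudinal overlap is negative only where $r>m_f/2a$. There $\epsilon r\ge cQ$, and $K_0(\epsilon r)\le e^{-\epsilon r/2}K_0(\epsilon r/2)$.

### C. Dipole-proton cross section

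We abbreviate the width parameters of a hot spot and of the proton as $h=B_{hs}$ and $p=B_p$. The proton profile is

$$T_p(\vec b)=\frac1{2\pi hN}\sum_{j=1}^Ne^{-(\vec b-\vec b_j)^2/2h}.\tag{5}$$

The centers $\vec b_j$ are independent centered Gaussian vectors with variance $p$ per component. The number $N$ follows a zero-truncated Poisson law with parameter

$$\mu(x)=p_0\,x^{-\nu}(1+p_2\sqrt x),\qquad p_0,\nu>0,\quad p_2\ge0.\tag{6}$$

The saturation scale is $Q_s^2=Q_0^2(x_0/x)^\lambda$ with $0<\lambda<1$ [20]. The parameters of Ref. [6] for electroproduction are $p=4.7$ GeV$^{-2}$, $h=0.8$ GeV$^{-2}$, $p_0=0.011$, $\nu=0.58$, $p_2=300$, $\lambda=0.21$, $x_0=2\times10^{-4}$ and $Q_0=1$ GeV.

With $\sigma_0=4\pi p$ and $v=r^2Q_s^2/4$, we treat two dipole cross sections:

$$\frac{d\sigma_{q\bar q}}{d^2b}=\sigma_0(1-e^{-v})\,T_p\qquad\text{(factorized)},\tag{7}$$

$$\frac{d\sigma_{q\bar q}}{d^2b}=2(1-e^{-\Omega}),\quad\Omega=\tfrac12\sigma_0v\,T_p\qquad\text{(unitarized)}.\tag{8}$$

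The first is that of Refs. [5,6]. The second is its eikonal counterpart [9,21], which respects unitarity at each impact parameter. They agree at first order in $v$.

We only assume that $R_g$ is continuous, stays between two positive constants, and tends to a constant when $Q_s/\bar Q\to0$. This is automatic if $R_g$ is evaluated with the gluon exponent $\lambda$, as in Ref. [9]. The prescription used with Eq. (7) is checked in Sec. IV B.

It is convenient to define

$$n=\nu Y,\qquad e^L=\frac p{4h}\frac{Q_s^2}{\bar Q^2},\qquad q=\ln\frac{\bar Q^2}{Q_0^2},$$

so that $L=\lambda Y-q+{\rm const}$. The opacity then reads

$$\Omega_s(\vec b)=\sum_j\omega_s(\vec b-\vec b_j),\qquad\omega_s(\vec y)=\frac{se^L}N\,e^{-y^2/2h}.\tag{9}$$

We also need $H=\langle1/N\rangle$. Jensen's inequality and $1/N\le2/(N+1)$ give $1/(1+\mu)\le H\le2/\mu$. Hence $ce^{-n}\le H\le Ce^{-n}$.

In the unitarized model, each polarization contributes $R_g^2\mathcal N^2\Phi$ to $\sigma$, where

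$$\Phi=\int_{\Delta^2\in I}\frac{d^2\Delta}{(2\pi)^2}\,{\rm Var}\,D(\vec\Delta),\qquad D=\int dw\int d^2b\;e^{-i(\vec b-\zeta\vec r)\cdot\vec\Delta}\,(1-e^{-\Omega_s}).\tag{10}$$

Minkowski's inequality and Parseval's identity give

$$\Phi^{1/2}\le\int|dw|\left(\int d^2b\;{\rm Var}\left[1-e^{-\Omega_s(\vec b)}\right]\right)^{1/2}.\tag{11}$$

For the factorized model, replace $1-e^{-\Omega_s}$ by $\Omega_s(1-e^{-v})/v$ in both equations.

## III. Energy dependence of the dissociative cross section

### A. Weak fields

The term of $D$ linear in $\Omega$ contains the factor $N^{-1}\sum_je^{-i\vec b_j\cdot\vec\Delta}$. Its mean does not depend on $N$, so its variance is $H(1-e^{-p|t|})$. This is the known dilute result [12,13], averaged over $N$. In the same way, $\int d^2b\,{\rm Var}\,\Omega_s\le\pi hs^2e^{2L}H$.

We now bound the remainder. One has $0\le\Omega_s\le se^L$, and on this interval the function $\Omega-1+e^{-\Omega}$ has slope at most $se^L$. Its standard deviation is therefore at most $se^L$ times that of $\Omega_s$. In the factorized model the corresponding factor is at most $v/2\le Cse^L$. Applying Eq. (11) to the remainder gives, in both models,

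$$\Phi^{1/2}=e^LH^{1/2}\left[A_Q+O(e^L)\right],\tag{12}$$

$$A_Q^2=\pi h^2\int_Id|t|\;e^{-h|t|}(1-e^{-p|t|})\left|\int dw\,s\,e^{i\zeta\vec r\cdot\vec\Delta}\right|^2 .$$

The error is uniform in $\mu$ and $Q$. By property 2, $A_Q$ has a limit $A_\infty>0$ as $Q\to\infty$.

Since $1-e^{-\Omega}$ has slope at most one, and $(1-e^{-v})/v\le\min(1,1/v)$, Eq. (11) also gives, for all $L$,

$$\Phi\le Ce^{2L}H\quad\text{(both models)},\qquad\Phi\le CH\quad\text{(factorized model)}.\tag{13}$$

### B. The exponent of the unitarized cross section

Define $\kappa_\alpha=\alpha p/(h+\alpha p)$ and

$$\Gamma(L,n)=\begin{cases}n-2L,&L\le0,\\[2pt]\displaystyle\max_{1\le\alpha\le2}\,(\alpha-1)(n-\kappa_\alpha L),&L\ge0.\end{cases}\tag{14}$$

**Result 1.** *In the unitarized model let $I=[0,t_2]$ and $\ell=2+|L|+n$. Then*

$$c\,\ell^{-9}e^{-\Gamma(L,n)}\le\Phi\le C\,\ell\,e^{-\Gamma(L,n)}.\tag{15}$$

*The upper bound always holds. The lower bound holds if $w\ge0$ and $\min(L,n)\ge C\ln\ell$. In particular, at any fixed $Q$ one has $\sigma=x^{\gamma+o(1)}$ as $x\to0$, where*

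$$\gamma=\begin{cases}0,&\nu\le\kappa_1\lambda,\\[2pt]\dfrac1p\left(\sqrt{(h+p)\lambda}-\sqrt{h(\lambda-\nu)}\right)^2-\nu,&\kappa_1\lambda\le\nu\le\nu_2,\\[6pt]\nu-\kappa_2\lambda,&\nu\ge\nu_2,\end{cases}\tag{16}$$

*and $\nu_2=\lambda[1-h(h+p)/(h+2p)^2]$. The exponent $\gamma$ is positive if and only if $\nu>\kappa_1\lambda=\lambda B_p/(B_p+B_{hs})$.*

The threshold has a simple meaning. The mean opacity is of order one at the radius $R=\sqrt{2(h+p)L}$. It is supplied there by hot spots near the radius $\kappa_1R$, whose expected number is about $e^{n-\kappa_1L}$. The edge of the black disk becomes smooth only if this number grows.

*Upper bound.* At fixed $N$, a Gaussian integral gives

$$Z_\alpha(b)\equiv N\langle\omega_s^\alpha(\vec b-\vec b_1)\rangle=\frac{h\,N^{1-\alpha}(se^L)^\alpha}{h+\alpha p}\exp\left[-\frac{\alpha b^2}{2(h+\alpha p)}\right].\tag{17}$$

The mean opacity is $Z_1$, which does not depend on $N$. Convexity of $e^{-\Omega}$ implies

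$$|e^{-\Omega}-e^{-Z_1}|\le\min\left\{1,\frac{|\Omega-Z_1|}{\max(1,Z_1)}\right\}.$$

To see this, use the chord from $0$ to $Z_1$ when $\Omega<Z_1$, and the tangent at $Z_1$ when $\Omega>Z_1$.

The von Bahr-Esseen inequality [22] states that $\langle|\sum_jX_j|^\alpha\rangle\le2\sum_j\langle|X_j|^\alpha\rangle$ for independent centered variables and $1\le\alpha\le2$. Centering $\omega_s$ costs at most a factor $2^\alpha$, so $\langle|\Omega_s-Z_1|^\alpha\rangle\le8Z_\alpha$. Using $\min(1,X)^2\le X^\alpha$, we obtain

$${\rm Var}\,e^{-\Omega_s(\vec b)}\le\frac{8\,\langle Z_\alpha\rangle_N}{\max(1,Z_1)^\alpha}.\tag{18}$$

The average over $N$ is bounded by $\langle N^{1-\alpha}\rangle\le H^{\alpha-1}$. Put $L_s=L+\ln s$ and $u=b^2/[2(h+p)]-L_s$. Note that $\alpha(h+p)/(h+\alpha p)=\alpha-(\alpha-1)\kappa_\alpha\ge1$. Equation (18) then yields

$${\rm Var}\,e^{-\Omega_s}\le C\,e^{-(\alpha-1)(n-\kappa_\alpha L_s)}\times\begin{cases}e^{-u},&u\ge0,\\e^{-(\alpha-1)\kappa_\alpha|u|},&u<0.\end{cases}\tag{19}$$

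For $\alpha=2$ the last factor is integrable in $u$, and Eq. (11) gives

$$\Phi\le C\,e^{\kappa_2L-n}.\tag{20}$$

In general we choose the best $\alpha$ in Eq. (19) if $L_s\ge0$, and we use Eq. (18) with $\alpha=2$ if $L_s<0$. The slope of $\Gamma$ in $L$ lies in $[-2,0]$. Therefore, with $X_+=\max(X,0)$,

$${\rm Var}\,e^{-\Omega_s(\vec b)}\le C\max(1,s^2)\,e^{-\Gamma(L,n)}\exp\left[-\left(\frac{b^2}{2(h+p)}-(L_s)_+\right)_+\right].\tag{21}$$

Inserting this in Eq. (11) proves the upper bound in Eq. (15). Since $|e^{i\theta}-1|\le|\theta|$ and $r\le\sqrt s/M$, the same estimate gives

$$\left({\rm Var}\,[D(\vec\Delta)-D(0)]\right)^{1/2}\le|\vec\Delta|\int|dw|\int d^2b\,(b+r)\left({\rm Var}\,e^{-\Omega_s}\right)^{1/2}\le C|\vec\Delta|\,\ell^{3/2}e^{-\Gamma/2}.\tag{22}$$

*Lower bound.* A variance is at least the mean of the conditional variances. It is thus enough to bound ${\rm Var}\,D(0)$ at fixed $N\in[\mu/2,2\mu]$, an event of probability at least $1/2$.

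Let $m_s(b)=N\langle1-e^{-\omega_s(\vec b-\vec b_1)}\rangle$. Up to an additive constant, the mean of $D(0)$ given $\vec b_1=\vec y$ is

$$f(\vec y)=\int dw\int d^2b\left(1-\frac{m_s(b)}N\right)^{N-1}\left(1-e^{-\omega_s(\vec b-\vec y)}\right).$$

The $N$ projections $f(\vec b_j)-\langle f\rangle$ of $D(0)$ are orthogonal, as in Hoeffding's decomposition [23]. Hence

$${\rm Var}\,D(0)\ge N\langle f^2\rangle-N\langle f\rangle^2.\tag{23}$$

The quantity $m_s(1-m_s/N)^{N-1}$ is a binomial probability, and it is at most $m_s\le Z_1$. This gives $N\langle f\rangle\le\int dw\int d^2b\,\min(1,Z_1)\le C\ell$. The subtracted term in Eq. (23) is therefore at most $C\ell^2e^{-n}$.

To bound the first term, introduce the following function, which is convex in $\alpha$:

$$E(\alpha,R)=n+\alpha(L-n)-\frac{\alpha R^2}{2(h+\alpha p)}.\tag{24}$$

We choose $R$ according to two cases.

- If $n\ge\kappa_1L$, take $R^2=2(h+p)L$. Then $E=-(\alpha-1)(n-\kappa_\alpha L)$, which vanishes at $\alpha=1$ with nonpositive slope.
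- If $n<\kappa_1L$, take $R=\sqrt{2pn}+\sqrt{2h(L-n)}$. By the inequality of arithmetic and geometric means, $E\ge0$, with equality at $\alpha=\sqrt{hn/[p(L-n)]}<1$. In this case $\Gamma=0$.

In both cases $1\le R^2\le C\ell$, $\min_{0\le\alpha\le2}E=-\Gamma$, and $E$ vanishes at some $\alpha\le1$.

By property 1 there is a fixed interval $[s_1,s_2]\subset(0,\infty)$ that carries at least half of $w$. For $\alpha\le1$ one has $1-e^{-\omega}\le\omega^\alpha$. Using the $\alpha$ at which $E$ vanishes, we get $m_s(b)\le Z_\alpha(b)\le C$ for $b\ge R$ and $s\le s_2$. In this region $(1-m_s/N)^{N-1}\ge c$.

For $y\le R$, restrict the integral defining $f$ to $s\in[s_1,s_2]$ and to the disk of radius $1/R$ centered at $(R+1/R)\,\vec y/y$. On this disk $b\ge R$ and $|\vec b-\vec y|\le R-y+2/R$. It follows that

$$f(\vec y)\ge cR^{-2}\min\left\{1,\;e^{L-n-(R-y)^2/2h}\right\}.$$

An annulus of width $1/R$ at radius $y$ has probability at least $cR^{-2}e^{-y^2/2p}$. Choosing the best annulus, and writing $2\min(0,X)=\min_{0\le\alpha\le2}\alpha X$, we find

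$$N\langle f^2\rangle\ge cR^{-6}\exp\left\{\max_{0\le y\le R}\ \min_{0\le\alpha\le2}\left[n-\frac{y^2}{2p}+\alpha\left(L-n-\frac{(R-y)^2}{2h}\right)\right]\right\}.$$

The bracket is concave in $y$ and linear in $\alpha$, so the maximum and the minimum can be exchanged. The maximum is at $y=\kappa_\alpha R$ and equals $E(\alpha,R)$. Thus $N\langle f^2\rangle\ge c\,\ell^{-3}e^{-\Gamma}$.

For the maximizing $\alpha$ in Eq. (14),

$$n-\Gamma=(2-\alpha)n+(\alpha-1)\kappa_\alpha L\ge\min(n,\kappa_1L).$$

Under the stated condition the subtracted term in Eq. (23) is therefore negligible, and ${\rm Var}\,D(0)\ge c\,\ell^{-3}e^{-\Gamma}$. By Eq. (22), this bound persists with a smaller constant for $|\vec\Delta|\le c\,\ell^{-3}$. Integrating over that disk completes the proof of Eq. (15).

At fixed $Q$ one has $\Gamma(L,n)=\Gamma(\lambda,\nu)Y+O(1)$. The upper bound applies to both polarizations and the lower bound to the transverse one, so $\gamma=\Gamma(\lambda,\nu)$. For $L>0$, the function maximized in Eq. (14) is strictly concave in $\alpha$, with derivative

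$$n-L\left[1-\frac{h(h+p)}{(h+\alpha p)^2}\right].\tag{25}$$

The three lines of Eq. (16) correspond to a maximum at $\alpha=1$, inside the interval, and at $\alpha=2$. ∎

For the parameters of Ref. [6] the threshold is $\kappa_1\lambda=0.179$ and the exponent is $\gamma=0.386$.

### C. The frozen edge

Below the threshold, Result 1 allows only logarithmic changes of $\sigma$. The limit can be computed for the cross section integrated over all $t$ when the phase $\zeta$ is dropped. Dropping it corresponds to the nonrelativistic value $z=1/2$ in the prescription of Ref. [19].

**Result 2.** *In the unitarized model let $\zeta=0$, $I=[0,\infty)$ and $0<\nu<\kappa_1\lambda$. Put $\alpha=\sqrt{h\nu/[p(\lambda-\nu)]}$, so that $0<\alpha<1$. Then, at fixed $Q$,*

$$\lim_{x\to0}\Phi=2\pi\left(B_p+\frac{B_{hs}}\alpha\right)\iint dw\,dw'\,\ln\frac{s^\alpha+s'^\alpha}{(s+s')^\alpha}.\tag{26}$$

The logarithm is strictly positive, so the transverse cross section does not tend to zero. For a single dipole size the right side is $2\pi(B_p+B_{hs}/\alpha)(1-\alpha)\ln2$. Dissociation therefore survives although the number of hot spots diverges and the interior of the proton turns black.

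*Derivation.* By Parseval's identity, $\Phi=\iint dw\,dw'K(s,s')$, where

$$K(s,s')=\int d^2b\left[\langle e^{-\Omega_{s+s'}}\rangle-\langle e^{-\Omega_s}\rangle\langle e^{-\Omega_{s'}}\rangle\right].\tag{27}$$

At every $N$ one has $\langle1-e^{-\Omega_s}\rangle\le\min(1,Z_1)$, whose integral over $\vec b$ is $O(Y+|\ln s|)$. This allows two reductions. By Eq. (11) and property 1, dipoles with $|\ln s|>Y^{1/4}$ change $\Phi^{1/2}$ by $o(1)$, and we discard them. We may also condition on $|N/\mu-1|\le\mu^{-1/3}$. By Chebyshev's inequality this changes $K$ by $O(Y\mu^{-1/3})=o(1)$.

Let $R=\sqrt{2Y}\,[\sqrt{p\nu}+\sqrt{h(\lambda-\nu)}]$, so that $E(\alpha,R)=O(1)$. Consider first the ring $|b^2-R^2|\le Y^{1/3}$.

Reweight the distribution of $\vec b_1$ by $\omega_s^\alpha$. Then $\vec b-\vec b_1$ is Gaussian, with variance $\beta=hp/(h+\alpha p)$ per component and a mean of length $d=hb/(h+\alpha p)$. Changing variables from $\varrho=|\vec b-\vec b_1|$ to $\omega=(se^L/N)e^{-\varrho^2/2h}$ gives the exact relation

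$$m_s(b)=Z_\alpha(b)\int_0^{se^L/N}\frac{d\omega}{\omega^{1+\alpha}}(1-e^{-\omega})\,P,\qquad P=\frac h\beta\,e^{-(\varrho-d)^2/2\beta}\,e^{-\varrho d/\beta}I_0(\varrho d/\beta).\tag{28}$$

Recall that $e^{-X}I_0(X)\sim(2\pi X)^{-1/2}$ at large $X$. This gives $P\le C/d$ for $\varrho\ge d/2$, and the Gaussian factor gives the same bound for $\varrho<d/2$.

At fixed $\omega$, both $\varrho^2$ and $d^2$ equal $2h(\lambda-\nu)Y+O(Y^{1/3})$. Hence $\varrho-d\to0$ and $Pd\to h/\sqrt{2\pi\beta}$. The integral over $\omega$ converges at both ends because $0<\alpha<1$. Dominated convergence then shows, uniformly in the retained $s$, $b$ and $N$, that

$$m_s(b)=[1+o(1)]\,s^\alpha e^{-u},\qquad u=\frac{\alpha(b^2-R^2)}{2(h+\alpha p)}+\frac12\ln Y+{\rm const}.\tag{29}$$

The same holds with $s+s'$ in place of $s$. At fixed $s$ and $u$ we obtain $\langle e^{-\Omega_s}\rangle=\langle(1-m_s/N)^N\rangle_N\to\exp(-s^\alpha e^{-u})$.

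The integrand of Eq. (27) is a covariance of variables in $[0,1]$. It is therefore bounded by the smaller of $\langle e^{-m_s}\rangle_N$ and $\langle m_s\rangle_N$. We apply this bound in three regions.

- In the ring, Eq. (29) gives a dominating function of $u$ whose integral does not depend on $s$.
- Beyond the ring, $m_s\le Z_\alpha$ gives a contribution $O(e^{-cY^{1/3}})$.
- In the inner disk, $m_s\ge e^{cY^{1/3}}$. This is because $m_s$ is a convolution of radially decreasing functions, and so decreases with $b$. The disk has area $O(Y)$, and its contribution vanishes.

Thus $K$ is uniformly bounded. With $d^2b=2\pi(p+h/\alpha)\,du$, it converges to

$$2\pi\left(p+\frac h\alpha\right)\int_{-\infty}^\infty du\left[e^{-(s+s')^\alpha e^{-u}}-e^{-(s^\alpha+s'^\alpha)e^{-u}}\right].$$

This Frullani integral equals the logarithm in Eq. (26). Dominated convergence in $w$ and $w'$ completes the derivation. ∎

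## IV. Geometric saturation scale

### A. Scaling laws

At fixed $Q$, let $x_{\rm GSS}$ be any point where $\sigma$ takes its largest value. The corresponding energy is given by $W_{\rm GSS}^2=\bar Q^2/x_{\rm GSS}-Q^2$.

**Result 3.** *Let $Q\to\infty$. In each of the following cases a maximum exists and behaves as stated.*

*(a) Let $\nu>2\lambda$, in either model and for any $I$. Then $x_{\rm GSS}$ approaches the set of maxima of*

$$G(x)=x^{-2\lambda}H(\mu(x)).\tag{30}$$

*In particular, $c\bar Q\le W_{\rm GSS}\le C\bar Q$.*

*(b) Let $0<\nu<2\lambda$ in the factorized model, or $\kappa_2\lambda<\nu<2\lambda$ in the unitarized model. Then, for any $I$,*

$$c\le\frac{Q_s^2(x_{\rm GSS})}{Q^2+M^2}\le C,\qquad c\,\bar Q^{1+1/\lambda}\le W_{\rm GSS}\le C\,\bar Q^{1+1/\lambda}.\tag{31}$$

*(c) Let $\kappa_1\lambda<\nu<\kappa_2\lambda$ in the unitarized model, with $I=[0,t_2]$. Then $W_{\rm GSS}=\bar Q^{1+\xi+o(1)}$, where*

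$$\xi=\frac1\lambda\,\frac{\theta-\delta^2}{\delta(\theta-\delta)}>\frac1\lambda,\qquad\theta=\frac h{h+p},\qquad\delta=1-\frac\nu\lambda.\tag{32}$$

*Moreover, for every $\nu<2\lambda$ and in either model, any maximum has $Q_s^2(x_{\rm GSS})\ge c\,\bar Q^2$.*

A linear law means $W_{\rm GSS}\propto\bar Q^2$. Since $1<2<1+1/\lambda$, it is excluded asymptotically in both models for every $\nu\ne2\lambda$.

*Case (a).* At fixed $x$ one has $e^L\to0$. By Eq. (12), the cross section of each polarization, divided by a suitable function of $Q$, tends to $G(x)$ uniformly on compact ranges of $Y$. By Eq. (13), the same ratio is at most $CG(x)$ for all $x$. Both statements carry over to the sum of the two polarizations. Since $G\le Cx^{\nu-2\lambda}\to0$, the maxima stay in a compact range of $Y$. Every limit point then maximizes $G$.

*Case (b).* Here we use $n=(\nu/\lambda)(L+q)+{\rm const}$. Choose a fixed negative $L_0$ for which the error in Eq. (12) is below $A_\infty/2$. For large $Q$, at the energy where $L=L_0$,

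$$\Phi\ge c\,e^{-\nu q/\lambda}.$$

On the other hand, Eqs. (13) and (20) give

$$\Phi\le C\,e^{-\nu q/\lambda}\times\begin{cases}e^{-(2-\nu/\lambda)|L|},&L\le0,\\e^{-(\nu/\lambda-\kappa)L},&L\ge0,\end{cases}\tag{33}$$

with $\kappa=0$ in the factorized model and $\kappa=\kappa_2$ in the unitarized one. Once $|L|$ exceeds a constant, each polarization is below its value at $L_0$. This proves Eq. (31). The first line of Eq. (33) needs only $\nu<2\lambda$, which proves the last statement of Result 3.

*Case (c).* Put $Y=Xq$. Then $\Gamma(L,n)=q\,g(X)+O(1)$, with $g(X)=\Gamma(\lambda X-1,\nu X)$. The function $g$ is continuous, and it grows linearly at large $X$ because $\gamma>0$.

Let $\alpha_0\in(1,2)$ solve $\kappa_{\alpha_0}=\nu/\lambda$, that is, $h+\alpha_0p=h/\delta$. The term $\alpha=\alpha_0$ in Eq. (14) equals $g_0=(\alpha_0-1)\nu/\lambda$ for every $X$.

For $\lambda X\le1$ one has $g\ge\nu/\lambda>g_0$. For $\lambda X>1$ one has $g\ge g_0$, with equality exactly when the derivative (25) vanishes at $\alpha_0$. That condition reads

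$$\nu X=(\lambda X-1)(1-\delta^2/\theta),$$

and its only solution is $X=\xi$. Hence, for any $\varepsilon>0$, one has $g(X)-g_0\ge c_\varepsilon(1+X)$ whenever $|X-\xi|\ge\varepsilon$.

We now compare the upper bound of Eq. (15) at such $X$ with the lower bound at $X=\xi$. The lower bound also applies to the longitudinal part there. Indeed $\ell=O(\ln Q)$, while by property 3 and Eq. (21) the negative part of $w$ changes $\Phi^{1/2}$ only by $O(e^{-cQ}\ell^{1/2}e^{-\Gamma/2})$. The factor $e^{-c_\varepsilon(1+X)q}$ outweighs all powers of $\ell$, so $\ln(1/x_{\rm GSS})/q\to\xi$. ∎

### B. The published parameters

The parameters of Ref. [6] have $\nu=0.58>2\lambda=0.42$, which is case (a).

**Result 4.** *For these parameters $G$ increases with energy up to a single maximum $x_*$ and then decreases, with $3.2\times10^{-6}<x_*<3.8\times10^{-6}$. Consequently*

$$\lim_{Q\to\infty}\frac{W_{\rm GSS}}{\sqrt{Q^2+M^2}}=\sqrt{\frac1{x_*}-1},\qquad517<\sqrt{\frac1{x_*}-1}<556.\tag{34}$$

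*The limit is the same in both models, for all four mesons and for every range $I$.*

*Derivation.* Put $\chi=300\sqrt x\le30$. Then

$$\mu\simeq8.220\,(1+\chi)\,\chi^{-1.16},\qquad\hat\nu\equiv\frac{d\ln\mu}{dY}=0.08+\frac{0.5}{1+\chi}.$$

For the truncated Poisson law, $d\langle F\rangle/d\ln\mu={\rm Cov}(F,N)$. It follows that

$$\frac{d\ln G}{dY}=0.42-\hat\nu\eta,\qquad\eta\equiv-\frac{d\ln H}{d\ln\mu}=\langle N\rangle-\frac1H.\tag{35}$$

To bound $\eta$ we use the identity

$$\frac1N=\sum_{k=1}^4\frac{(k-1)!}{(N+1)\cdots(N+k)}+\frac{24}{N(N+1)\cdots(N+4)}$$

together with $1/N\le6/(N+5)$. Let $P_k$ be the probability that an untruncated Poisson variable exceeds $k$. The mean of $1/[(N+1)\cdots(N+k)]$ is $\mu^{-k}P_k/P_0$. With $S=1+\mu^{-1}+2\mu^{-2}+6\mu^{-3}$, we obtain $P_4S\le\mu H\le S+144\mu^{-4}$. Since $\langle N\rangle=\mu+\mu/(e^\mu-1)$, this gives

$$\eta\le\bar\eta\equiv1+\frac1\mu+\frac3{\mu^2}+\frac{133}{\mu^3}+\frac\mu{e^\mu-1},\qquad\eta\ge1+\frac1\mu\quad\text{for }\mu\ge23.\tag{36}$$

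Both $\mu$ and $\hat\nu$ decrease with $\chi$, and $\bar\eta$ decreases with $\mu$. Evaluating them at the ends of each interval gives Table I, which shows that $G$ increases with energy for $\chi\ge0.6$.

**Table I.** Bounds on the terms of Eq. (35).

| Range of $\chi$ | $\mu\ge$ | $\bar\eta\le$ | $\hat\nu\le$ | $\hat\nu\eta\le$ |
|---|---|---|---|---|
| 5 to 30 | 4.9 | 2.500 | 0.1634 | 0.409 |
| 1.5 to 5 | 7.6 | 1.491 | 0.2800 | 0.418 |
| 0.8 to 1.5 | 12.8 | 1.160 | 0.3578 | 0.416 |
| 0.65 to 0.8 | 19.1 | 1.080 | 0.3831 | 0.414 |
| 0.6 to 0.65 | 22.3 | 1.063 | 0.3925 | 0.418 |

For $\chi\le0.6$ one has $\mu>23.7$. Any zero of Eq. (35) in this range has $0.3925\le\hat\nu\le0.42$, so that

$$\frac{d\ln\hat\nu}{d\ln\mu}=\left(1-\frac{0.08}{\hat\nu}\right)\left(\frac{0.58}{\hat\nu}-1\right)>0.30.$$

In the same range, $\langle N\rangle$ and ${\rm Var}\,N$ differ from $\mu$ by less than $10^{-7}$. Using $d\eta/d\ln\mu={\rm Var}\,N-\eta/H$ and Eq. (36), we find

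$$\frac{d\ln\eta}{d\ln\mu}\ge\eta-\frac{\mu(\eta-1)}\eta-10^{-6}\ge-\frac1\mu-\frac{132}{\mu^2}-10^{-5}>-0.28.$$

The product $\hat\nu\eta$ can thus cross $0.42$ only upwards, so it crosses at most once. Equation (36) gives $\hat\nu\eta<0.419$ at $\chi=0.58$ and $\hat\nu\eta>0.4202$ at $\chi=0.54$. The crossing lies between these points, which proves the stated bounds. ∎

Solving Eq. (35) with the expansion $\eta\simeq1+\mu^{-1}+3\mu^{-2}+13\mu^{-3}$ gives $x_*\simeq3.4\times10^{-6}$, or

$$W_{\rm GSS}\simeq540\,\sqrt{Q^2+M^2}\qquad(Q\to\infty).\tag{37}$$

It remains to check the skewedness prescription used with the factorized model [7,24]. There $R_g\propto4^{\lambda_g}\Gamma_E(\lambda_g+5/2)/\Gamma_E(\lambda_g+4)$, where $\Gamma_E$ is Euler's function and

$$\lambda_g=\frac{d\ln F}{dY}=\frac\lambda F\int dw\,ve^{-v},\qquad F=\int dw\,(1-e^{-v}).$$

For positive $w$ one has $0<\lambda_g<\lambda$, and $\lambda_g\to\lambda$ in weak fields. The negative part of $w$ changes both integrals by $O(e^{-cQ})\min(1,e^L)$, while $F\ge c\min(1,e^L)$. The assumption of Sec. II C therefore holds at large $Q$.

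The limit is also a bound at finite $Q$ in the factorized model, provided $\zeta=0$ and $w\ge0$. In that case each polarization is proportional to $(R_gF)^2H$. Direct differentiation gives $d\lambda_g/dY\le\lambda_g(\lambda-\lambda_g)$ and $0<d\ln R_g/d\lambda_g<2\ln2$. Since $2\lambda\ln2<1$,

$$\frac{d\ln(R_gF)}{dY}\le\lambda_g+2\ln2\;\lambda_g(\lambda-\lambda_g)<\lambda.$$

The cross section thus decreases with energy for all $x\le x_*$, and $W_{\rm GSS}<\bar Q/\sqrt{x_*}$ at every $Q$. The line of Eq. (1) crosses this bound at $Q^2+M^2\simeq170$ GeV$^2$. Our results do not contradict that fit as a description of lower scales.

### C. Hot spots with exponential tails

A recent fit to HERA data favors hot spots with exponential tails [13]. To cover this case, replace the Gaussian in Eq. (9) by a radial profile $0<\tau(y)\le Ce^{-cy}$ whose logarithm has bounded slope. The profile of Ref. [13] is of this type. The centers remain independent and Gaussian.

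Section III A is unchanged, apart from the form factor in $A_Q$. That form factor is analytic and not identically zero, so $A_\infty>0$ for every $I$.

The bounded slope gives $e^{-Cb_1}\le\tau(|\vec b-\vec b_1|)/\tau(b)\le e^{Cb_1}$. Averaging over $\vec b_1$ yields $Z_2\le CZ_1^2/N$. Equation (18) with $\alpha=2$ then gives ${\rm Var}\,e^{-\Omega_s}\le CH\min(1,Z_1^2)$, and hence

$$\Phi\le CH\,(1+L_+)^2.$$

This replaces Eq. (20) in the derivation of Result 3. Case (a) holds with the same $x_*$, and Eq. (31) holds in the unitarized model for all $0<\nu<2\lambda$. The division at $\nu=2\lambda$ is thus common to both profiles, whereas the freezing threshold depends on the tail.

## V. Summary and outlook

We have derived how the maximum of dissociative vector meson production moves with the scale of the process. Table II collects the results for Gaussian hot spots and the unitarized amplitude.

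**Table II.** Regimes of the unitarized model. For the widths and $\lambda$ of Ref. [6], the boundaries are $\kappa_1\lambda=0.179$, $\kappa_2\lambda=0.194$ and $2\lambda=0.42$.

| Growth exponent | $\sigma$ as $x\to0$ | $W_{\rm GSS}$ at large $Q$ |
|---|---|---|
| $\nu>2\lambda$ | falls as a power | of order $\bar Q$ |
| $\kappa_2\lambda<\nu<2\lambda$ | falls as a power | of order $\bar Q^{1+1/\lambda}$ |
| $\kappa_1\lambda<\nu<\kappa_2\lambda$ | falls as a power | $\bar Q^{1+\xi+o(1)}$, Eq. (32) |
| $\nu<\kappa_1\lambda$ | no power-law fall; see Eq. (26) | at least $c\,\bar Q^{1+1/\lambda}$, if a maximum exists |

With the published parameters the maximum stops at $x_*\simeq3.4\times10^{-6}$, where $Q_s^2\simeq2.4$ GeV$^2$, however large $Q^2$ becomes. At large $Q^2$ it is produced by averaging over many hot spots, and it is present even for a linear amplitude. A maximum alone therefore does not establish nonlinear scattering. Within these models the distinction lies in its dependence on $Q^2$: for $\nu<2\lambda$, the maximum occurs only where $Q_s^2$ is at least of order $Q^2+M^2$. Both possibilities are open, since Refs. [6,9] use $\nu\simeq0.6$, while Ref. [13] finds $0.04\pm0.11$ for the effective exponent in the HERA range.

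These are asymptotic statements about hot spot models, and we have not determined how quickly the limits are approached. The scaling law at the boundary values of $\nu$ is left open. We have not included excited mesons, evolution of the widths, or the color charge fluctuations studied in Refs. [12,25]. Adding them is the next step towards comparing the $Q^2$ dependence of the maximum with data from electron-ion colliders.

## References

[1] F. Gelis, E. Iancu, J. Jalilian-Marian and R. Venugopalan, arXiv:1002.0333.

[2] M. L. Good and W. D. Walker, Phys. Rev. **120**, 1857 (1960).

[3] H. I. Miettinen and J. Pumplin, Phys. Rev. D **18**, 1696 (1978).

[4] H. Mäntysaari and B. Schenke, Phys. Rev. Lett. **117**, 052301 (2016).

[5] J. Cepila, J. G. Contreras and J. D. Tapia Takaki, Phys. Lett. B **766**, 186 (2017).

[6] D. Bendova, J. Cepila and J. G. Contreras, Phys. Rev. D **99**, 034025 (2019), arXiv:1811.06479.

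[7] J. Cepila, J. G. Contreras, M. Matas and A. Ridzikova, arXiv:2312.11320.

[8] ALICE Collaboration, arXiv:2503.18708.

[9] A. Kumar and T. Toll, arXiv:2202.06631.

[10] H. Mäntysaari and B. Schenke, arXiv:1806.06783.

[11] H. Mäntysaari, H. Roch, B. Schenke, C. Shen and W. Zhao, arXiv:2605.00454.

[12] S. Demirci, T. Lappi and S. Schlichting, Phys. Rev. D **106**, 074025 (2022).

[13] T. Toll and N. Vasim, arXiv:2609.28700.

[14] S. Munier and A. Shoshi, arXiv:hep-ph/0312022.

[15] B. Derrida, Phys. Rev. B **24**, 2613 (1981).

[16] G. Ben Arous, L. V. Bogachev and S. A. Molchanov, Probab. Theory Relat. Fields **132**, 579 (2005).

[17] R. Peschanski, arXiv:hep-ph/0602095.

[18] H. Kowalski, L. Motyka and G. Watt, Phys. Rev. D **74**, 074016 (2006).

[19] Y. Hatta, B.-W. Xiao and F. Yuan, Phys. Rev. D **95**, 114026 (2017).

[20] K. Golec-Biernat and M. Wüsthoff, Phys. Rev. D **59**, 014017 (1998).

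[21] H. Kowalski and D. Teaney, Phys. Rev. D **68**, 114005 (2003).

[22] B. von Bahr and C.-G. Esseen, Ann. Math. Statist. **36**, 299 (1965).

[23] W. Hoeffding, Ann. Math. Statist. **19**, 293 (1948).

[24] A. G. Shuvaev, K. Golec-Biernat, A. D. Martin and M. G. Ryskin, Phys. Rev. D **60**, 014015 (1999).

[25] T. Lappi and D. N. Triantafyllopoulos, arXiv:2604.26123.
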